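\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\seg}{\mathrm{seg}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{\boldmath #1}}

\begin{document}
\title{The Segment Number of 3-Graphs in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex $3$-graph, that is, a graph in which no vertex has more than three neighbors. We show that the minimum number of segments in a crossing-free straight-line drawing of $G$ in $\mathbb{R}^3$ can be computed in polynomial time. This settles a problem of Durocher, Mondal, Nishat, and Whitesides, who suspected it to be NP-hard. If $G$ is planar, we compute the minimum over its planar drawings in $O(n)$ time, both for a fixed and for a variable embedding. All three problems are known to be NP-hard once vertices of degree four are allowed.
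\end{abstract}

\section{Introduction}

Dujmovi\'c, Eppstein, Suderman, and Wood~\cite{DESW} measure a straight-line drawing by its number of \emph{segments}, the maximal paths that are drawn along a line. The \emph{segment number} $\seg_2(G)$ is the minimum over all planar drawings of $G$. They determine it for trees. Exact algorithms are also known for series-parallel $3$-graphs~\cite{SAAR}, triconnected cubic planar graphs~\cite{IMS,MNBR}, cacti~\cite{GKK}, and maximal outerpaths (see~\cite{GKK}). On the negative side, Durocher et al.~\cite{DMNW} prove that the problem is NP-hard for maximum degree four when the embedding is fixed, and Okamoto et al.~\cite{ORW} prove that it is $\exists\mathbb{R}$-complete for the same degree when the embedding is variable. Parameterized algorithms are given in~\cite{CDG}. None of these results determines the complexity for maximum degree three.

In three dimensions every graph has a crossing-free drawing, and the corresponding minimum is denoted by $\seg_3(G)$. Durocher et al.~\cite{DMNW} show that segment minimization in $\mathbb{R}^3$ is NP-hard for $3$-graphs if part of the drawing and some coplanarity constraints are prescribed. They suspect that computing $\seg_3$ itself is NP-hard for $3$-graphs, and leave this open. Okamoto et al.~\cite{ORW} return to the question and obtain $\exists\mathbb{R}$-completeness for maximum degree four. They also show that $n+2$ segments suffice in $\mathbb{R}^3$ for biconnected cubic graphs, while some biconnected cubic graphs need $5n/6$ segments and some triconnected ones need $7n/10$.

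\head{Contribution and outline.} We close the degree-three case in both dimensions.

\begin{theorem}\label{th:main}
Let $G$ be an $n$-vertex $3$-graph.
\begin{enumerate}
\item[(a)] If $G$ is planar, $\seg_2(G)$ and the embedding of an optimal drawing can be computed in $O(n)$ time. The minimum number of segments over the drawings that preserve a given embedding can also be computed in $O(n)$ time.
\item[(b)] Whether or not $G$ is planar, $\seg_3(G)$ can be computed in polynomial time.
\end{enumerate}
\end{theorem}

The proofs construct drawings that attain these values, but the time bounds do not include the computation of coordinates. As a by-product, the lower bounds $5n/6$ and $7n/10$ of~\cite{ORW} are tight (Corollary~\ref{co:bounds}).

Part~(a) rests on a characterization in terms of cycles, analogous to that of Rahman et al.~\cite{RNN} for orthogonal drawings without bends. Conditions asking for three corners on each cycle are known when the collinear pairs of edges are given in advance~\cite{AF,FO}; here the pairs must be found. We optimize over the characterization by keeping a constant number of costs at each node of an SPQR-tree, as Didimo et al.~\cite{DLP} do for bend minimization. Part~(b) rests on a min--max formula, whose lower bound extends the convex hull arguments of~\cite{ORW}.

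Sec.~\ref{se:prel} fixes the terminology. Sec.~\ref{se:prop} gives conditions under which a $3$-graph can be drawn with two collinear edges at prescribed vertices. The algorithms are in Sec.~\ref{se:alg}, and Sec.~\ref{se:open} lists open problems. Three longer proofs are given in the appendix.

\section{Preliminaries}\label{se:prel}

Graphs are simple, and drawings are straight-line and crossing-free. Components can be drawn independently, so we take the input $G$ to be connected and to have an edge. A \emph{leaf} is a vertex of degree one. A \emph{block} is a maximal biconnected subgraph that contains a cycle; the blocks of a $3$-graph are vertex-disjoint. \emph{Smoothing} a degree-two vertex replaces it and its two edges by one edge. We write $C_o(K)$ for the external cycle of a biconnected plane graph $K$.

Two edges at a vertex are \emph{aligned} if they form an angle of $\pi$. A non-leaf vertex is \emph{flat} if it has two aligned edges, and \emph{sharp} otherwise. Counting segment ends shows that a drawing of a $3$-graph with $\eta$ odd-degree vertices and $\sigma$ sharp vertices has $\eta/2+\sigma$ segments. We therefore minimize the number of sharp vertices, and call the minima $\sigma_2(G)$ and $\sigma_3(G)$. Since a flat vertex lies between two of its neighbors, we have the following.

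\begin{lemma}\label{le:hull}
Let $S$ be a set of non-leaf vertices in a drawing. Each extreme point of the convex hull of $S$ is sharp, or one of its two aligned edges leaves $S$. If $S$ contains a cycle, there are at least three extreme points.
\end{lemma}

\head{Small Cuts.} A \emph{leg} of a vertex set $Z$ is an edge with exactly one end in $Z$; this end is a \emph{leg-vertex}. The number of legs is $d(Z)$, and $d$ is submodular. In a graph with degrees $1$ and $3$ we only consider sets $Z$ of degree-three vertices. Such a set is \emph{deficient} if $|Z|\ge2$ and $d(Z)\le3$. We use three elementary facts. A nonempty acyclic set has $d(Z)\ge|Z|+2$. Removing a vertex with $j$ neighbors in $Z$ changes $d(Z)$ by $2j-3$. Two intersecting sets that both induce minimum degree at least two share an edge.

\begin{lemma}\label{le:minimal}
In a triangle-free graph with degrees $1$ and $3$, a minimal deficient set $X$ induces a biconnected graph, has $d(X)=3$ and $|X|\ge5$, and has no two adjacent leg-vertices.
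\end{lemma}
\begin{proof}
$X$ contains a cycle, so $|X|\ge4$. If $X$ splits into two parts joined by at most one edge, one part has at most two legs and is deficient. So $X$ is $2$-edge-connected, which for $3$-graphs means biconnected. If $d(X)\le2$, removing a leg-vertex (any vertex, if $d(X)=0$) leaves a deficient set. Hence $d(X)=3$, and $|X|$ is odd. Removing two adjacent leg-vertices would preserve $d(X)$.\qed
\end{proof}

\head{SPQR-trees.} Let $B$ be a block of a planar $3$-graph. We compute its SPQR-tree in linear time~\cite{GM}, omit the Q-nodes, and attach one tree leaf for each degree-two vertex of $B$ to the S-node that contains it. Call this tree $\mathcal T$. The degree bound has the following consequences (see~\cite[Lemma~1]{DLP}).

\smallskip\noindent\textsf{T1} The skeletons of P- and R-nodes are cubic, and each degree-three vertex of $B$ lies in exactly one of them.

\noindent\textsf{T2} P- and R-nodes are adjacent only to S-nodes.

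\noindent\textsf{T3} No two virtual edges of an S-node share a vertex.

\smallskip An embedding of $B$ is given by one of two mirror embeddings for each P- or R-node, and by the external face. The \emph{elements} of an S-node are the degree-two vertices of $B$ in its skeleton and the subgraphs represented by its virtual edges. The elements of a P- or R-node are its skeleton vertices and, for each virtual edge, the represented subgraph without the two ends of that edge. In both cases the elements partition the vertices of $B$.

A \emph{chain} is what remains of $B$ when one element of an S-node is removed. A \emph{bead} is what remains when a skeleton edge $uv$ of a P- or R-node is removed, together with its element if it is virtual; $u$ and $v$ are the \emph{poles} of the bead. Every element is thus a vertex, a chain, or a bead. The \emph{sides} of a chain or bead are the two faces of $B$ that it shares with the removed part.

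\section{Properties of Drawings with Few Sharp Vertices}\label{se:prop}

\subsection{Drawings in the Plane}

Let $G$ be a plane $3$-graph and let $N$ be a set of non-leaf vertices. A vertex of a cycle $C$ is \emph{free} for $C$ if it belongs to $N$ or has an edge embedded outside $C$. A vertex on a face $f$ of a block is \emph{exposed} to $f$ if it belongs to $N$ or has a cut edge of $G$ embedded in $f$.

A \emph{bad claw} of a block $B$ consists of a vertex $x\notin N$ strictly inside $C_o(B)$ and three paths from $x$ to distinct vertices $a,b,c$ of $C_o(B)$, where $a,b,c$ are the only free vertices of $C_o(B)$, and the inner vertices of the paths have degree two in $G$ and are not in $N$. The smallest example is $K_4$ with its external vertices in $N$.

\begin{theorem}\label{th:char}
$G$ has an embedding-preserving drawing whose sharp vertices all belong to $N$ if and only if: $(i)$ every cycle has at least three free vertices; $(ii)$ no block has a bad claw.
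\end{theorem}

Assume $(i)$. Let $K$ be a biconnected subgraph of $G$, and let $a,b,c$ be three free vertices of $C_o(K)$, called \emph{corners}. Place them at the vertices of a triangle $\Delta$, in the cyclic order given by the embedding. An embedding-preserving drawing of $K$ is \emph{valid} if each vertex not in $N$ is flat or has an angle larger than $\pi$ in which $G$ embeds its third edge.

A \emph{frame} is an embedding-preserving drawing of a biconnected graph $H$ with $C_o(K)\subseteq H\subseteq K$ such that $C_o(K)$ is the boundary of $\Delta$, the internal faces are convex, and each non-corner vertex is flat or is a degree-three vertex of $H$ in $N$. The cycle $C_o(K)$ alone is a frame. A \emph{link} of $H$ is a maximal path whose inner vertices have degree two in $H$ and are not corners. Links are drawn straight, and their inner vertices can slide along them. An \emph{ear} is a path of $K$ that meets $H$ exactly in its two ends. It is \emph{good} if no link contains both ends.

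Adding good ears is a rooted form of the construction of Barnette and Gr\"unbaum~\cite{BG}. The geometric step below follows the edge insertion used in~\cite{IMS} for triconnected cubic graphs.

\begin{lemma}\label{le:ear}
If $H$ can be drawn as a frame and $P$ is a good ear, so can $H\cup P$.
\end{lemma}
\begin{proof}
$P$ is embedded in an internal face $f$, and its ends $p,q$ have degree two in $H$. If they are not on a common side of the polygon $f$, draw $P$ as a chord.

Otherwise the boundary of $f$ is straight from $p$ to $q$. Since $P$ is good, this path contains degree-three vertices $z_1,\dots,z_k$, in this order, with $k\ge1$. Their third edges point away from $f$. So the path is not on the boundary of $\Delta$, and $p,q$ are not corners. Move $q$ to the position of $z_k$, and move $z_k$ slightly along its third edge. Redraw the path from $p$ to $z_k$ straight, placing each $z_i$ where this line meets its third edge. Draw $P$ on the old line from $p$ to $q$. All these vertices are flat. The polygon $f$ is unchanged, the new face is the triangle $pqz_k$, and every other modified face is cut by a line and remains convex.\qed
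\end{proof}

A \emph{fragment} of $H$ is an edge of $K$ not in $H$ that has both ends in $H$, or a component of $K-V(H)$ together with its edges to $H$. Its \emph{attachments} are its vertices in $H$. A fragment of $C_o(K)$ is \emph{central} if its attachments are exactly $a,b,c$. There is no central fragment if some corner has degree two in $K$.

\begin{lemma}\label{le:frame}
Let $U$ be an open set that contains $\Delta$, except possibly the corners of degree two in $K$. If there is no central fragment, or if there is a frame other than $C_o(K)$, then $K$ has a valid drawing in $U\cup\{a,b,c\}$ in which the edges at each degree-two corner lie on the sides of $\Delta$.
\end{lemma}
\begin{proof}
We use induction on the size of $K$. Take a frame $H$ with as many edges as possible. By Lemma~\ref{le:ear}, any two attachments of a fragment lie on a common link. If one attachment is not a corner, it lies on a single link, which then contains all attachments. If the attachments are $a,b,c$, the three sides of $\Delta$ are links, so $H=C_o(K)$ and the fragment is central, contrary to the hypothesis. Thus every fragment is attached within one link.

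As $K$ is biconnected, a link and its fragments form a sequence of single edges and disjoint biconnected subgraphs. Each such subgraph $K'$ meets the rest of $K$ in two vertices $s,t$ of the link, which have degree two in $K'$ and three in $K$. The rest of $K$ contains a corner, so it lies outside $C_o(K')$. Hence $s,t$ are free for $C_o(K')$, and $(i)$ gives a third free vertex $w$.

For each $K'$ choose an open rhombus with diagonal $st$. Make the rhombi so thin that they are disjoint, lie in $U$, and meet the frame only in these diagonals. Erase the diagonal and draw $K'$ by induction, using the rhombus as the open set and a triangle $s,w,t$ on the side required by the embedding. Then $s$ has an edge along $st$, so it is flat if it is an inner vertex of the link; the same holds for $t$. Finally, a corner not in $N$ has degree two in $K$, and its third edge is embedded in its external angle, which exceeds $\pi$.\qed
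\end{proof}

If $K=G$, $N=\{a,b,c\}$, and all corners have degree two, no vertex can play the role of $w$. In this case the whole of $K$ is drawn as a frame. Appendix~\ref{app:char} treats central fragments and joins the blocks, completing the proof of Theorem~\ref{th:char}.

\subsection{Drawings in Space}

A graph with degrees $1$ and $3$, not necessarily connected, is \emph{robust} if it has no deficient set. We show that robust graphs can be drawn without sharp vertices.

A \emph{strand partition} divides the edges into paths, called \emph{strands}, so that each degree-three vertex is an inner vertex of one strand and an end of another. The vertex is a \emph{contact}, at which these two strands \emph{touch}. The partition is \emph{sparse} if any two strands have at most one contact, and any $k\ge3$ strands have at most $2k-4$ contacts among them. In particular, no three strands touch pairwise. The induction below uses edge removal, as in the generation of cyclically $4$-connected cubic graphs~\cite{W}.

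\begin{lemma}\label{le:sparse}
Every robust graph has a sparse strand partition.
\end{lemma}
\begin{proof}
The claim is immediate if no edge joins two degree-three vertices. Otherwise we remove such an edge and use induction.

\head{Step 1: Removing an edge.} Call $Z$ a \emph{$4$-set} if $|Z|\ge3$ and $d(Z)=4$. By robustness, a $4$-set induces minimum degree at least two and has at least four vertices. Two intersecting $4$-sets share an edge, so by submodularity their union and intersection both have four legs.

We claim that some edge $e=pq$ between degree-three vertices is a leg of no $4$-set. Suppose not, and let $Y$ be a minimal $4$-set. A $4$-set that meets $Y$ without containing it meets it in exactly two adjacent vertices. Some edge inside $Y$ is a leg of a $4$-set $Z_1$; let $Y\cap Z_1=\{u,v\}$. The edge $uv$ is a leg of a $4$-set $Z_2$, say with $Y\cap Z_2=\{u,u'\}$. Then $Z_1\cup Z_2$ is a $4$-set that meets $Y$ in three vertices, a contradiction.

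Delete $e$ and smooth $p$ and $q$. There were no triangles, so the graph remains simple. Suppose it has a deficient set. Add to this set each of $p,q$ whose edge lies inside it. In the original graph the result is deficient or is a $4$-set with leg $e$, and both are impossible. So the smaller graph is robust and has a sparse partition. Let $s$ and $t$ be the strands that carry $p$ and $q$.

\head{Step 2: Reinserting the edge.}

\noindent\textsf{Case 1:} $s\ne t$ do not touch. Make $e$ a new strand. It has one contact with each of $s,t$, and it does not complete three pairwise touching strands. Sparsity is preserved.

\noindent\textsf{Case 2:} $s\neq t$ touch at $z$. Since $pqz$ is not a triangle, we may assume that $s$ has a vertex between $p$ and $z$. Let $y$ be the one next to $p$, and let $u$ be the strand ending at $y$; note that $u\ne t$. Move the edge $yp$ from $s$ to $u$. This splits $s$ into a strand $s_1$ containing $z$ and a strand $s_2$ ending at $p$. Extend $s_2$ by $e$, and put $u'=t$.

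\noindent\textsf{Case 3:} $s=t$. There are at least two vertices between $p$ and $q$ on $s$. Let $y$ be the one next to $p$, let $z$ be the one next to $q$, and let $u\ne u'$ be the strands ending at them. Extend $u$ by $yp$ and $u'$ by $zq$. Let $s_1$ be the part of $s$ from $y$ to $z$, and let $s_2$ be $s$ with its part from $p$ to $q$ replaced by $e$.

In Cases 2 and 3, the strands $s_1,s_2$ do not touch, both touch $u$ and $u'$, and the other contacts of $s$ are divided between them. Only sets containing both $s_1$ and $s_2$ need to be checked. With $k=3$ strands, such a set has at most two contacts. For $k\ge4$, merging $s_1,s_2$ into $s$ loses at most two contacts, so there are at most $2(k-1)-4+2=2k-4$.\qed
\end{proof}

The next lemma uses the connection between disjoint paths and affine independence due to Linial, Lov\'asz, and Wigderson~\cite{LLW}. We work in high dimension. A generic projection to $\mathbb R^3$ keeps affinely independent sets of at most four vertices independent, so it creates no crossing.

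\begin{lemma}\label{le:generic}
A graph with a sparse strand partition has a drawing with straight strands and affinely independent leaves such that, for each strand $t$:

\smallskip\noindent\textsf{G1} No vertex outside $t$ lies on the line of $t$.

\noindent\textsf{G2} If two vertices outside $t$ lie in one plane with $t$, they belong to a common strand that touches $t$.

\smallskip\noindent In particular, coplanar strands touch, and no plane contains three strands or a cycle.
\end{lemma}
\begin{proof}
Place the leaves at affinely independent points. If $v$ is an inner vertex of a strand with ends $v',v''$, require $v=(1-\lambda_v)v'+\lambda_vv''$. The values $\lambda_v\in(0,1)$ are generic and increase along each strand. Let $D$ be the digraph with the arcs $(v,v')$ and $(v,v'')$.

An end of a strand in a set $\mathcal S$ is \emph{loose} if it is not an inner vertex of a strand in $\mathcal S$. Distinct strands have distinct ends. By sparsity, a nonempty $\mathcal S$ has two loose ends if it is one strand, three if it is two touching strands, and at least four otherwise. Suppose that a vertex set $Y$ meets all paths in $D$ from a set $A$ to the leaves. Let $\mathcal S$ consist of the strands having an inner vertex reachable from $A$ in $D-Y$. Then all loose ends of $\mathcal S$ are in $Y$, and $A\setminus Y$ lies on strands of $\mathcal S$. Taking $Y=\emptyset$ shows that every vertex reaches a leaf, so the linear system has a unique solution.

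Suppose that $D$ has $|A|$ disjoint paths from $A$ to the leaves. Choose $\lambda_v\in\{0,1\}$ along these paths so as to follow them, and $\lambda_v=1/2$ elsewhere. The system remains nonsingular and places $A$ at distinct leaves. Hence $A$ is affinely independent for generic $\lambda$ as well. By Menger's theorem, an affinely dependent $A$ thus has a set $Y$ as above with $|Y|<|A|$. It follows that vertices are at distinct points, and that three collinear vertices lie on one strand. This gives \textsf{G1}.

For \textsf{G2}, let $A$ consist of the ends of $t$ and the two given vertices $u,v$. If $\mathcal S=\{s\}$, then $s$ contains at least three vertices of $A$, which must be $u$, $v$, and one end of $t$. Otherwise $\mathcal S$ consists of two touching strands that cover $A$. By sparsity one of them is $t$, and the other contains $u$ and $v$.

Applying \textsf{G2} to the ends of a strand shows that disjoint strands are skew. Together with \textsf{G1}, this excludes crossings. The last claim follows because no three strands touch pairwise, while a cycle uses at least three strands.\qed
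\end{proof}

\section{Algorithms}\label{se:alg}

\subsection{Minimizing Segments in the Plane}\label{sse:plane}

We seek a smallest set $N$ that satisfies Theorem~\ref{th:char}. Let $B$ be a block with external face $f$. A bead is \emph{sound} if one of its non-pole vertices is exposed to one of its sides. When the rest of $B$ lies outside the bead, this says that its external cycle has at least three free vertices. If $\mathcal T$ is rooted at $\rho$, each P- or R-node other than $\rho$ defines a bead by removing the skeleton edge toward its parent. These are the beads \emph{below} $\rho$.

\begin{lemma}\label{le:root}
All cycles of $B$ satisfy Condition $(i)$ if and only if there are a node $\rho$ and three of its elements such that:

\smallskip\noindent\textsf{C1} Each of the three elements contains a vertex exposed to $f$.

\noindent\textsf{C2} All beads below $\rho$ are sound.

\noindent\textsf{C3} If the elements are two vertices $u,v$ and the chain of a skeleton edge $uv$, the bead obtained by removing that edge is sound.

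\smallskip\noindent The elements can be chosen to contain any three given free vertices of $C_o(B)$. If a degree-two vertex $r$ of $B$ is exposed to $f$, an equivalent condition is that all beads below the tree leaf $r$ are sound and two further vertices are exposed to $f$.
\end{lemma}
\begin{proof}
Assume $(i)$ and take three free vertices of $C_o(B)$. Each belongs to one P-node, R-node, or leaf of $\mathcal T$. At the median $\rho$ of these three nodes, they lie in distinct elements. For each bead in \textsf{C2} or \textsf{C3}, the rest of $B$ contains a vertex of $f$ and thus lies outside the bead. So the bead is sound.

Conversely, assume \textsf{C1}--\textsf{C3} and let $C$ have at most two free vertices. By \textsf{C1}, $C\ne C_o(B)$. By biconnectivity, exactly two vertices $u,v$ of $C$ have an edge of $B$ outside $C$. Hence $C$ bounds an unsound bead, obtained from a node $\mu$ by removing a skeleton edge $uv$. By \textsf{C2}, $\rho$ does not lie beyond this edge. Every vertex exposed to $f$ is $u$, is $v$, or lies outside the bead. If $\rho\ne\mu$, all these vertices belong to one element of $\rho$, contradicting \textsf{C1}. If $\rho=\mu$, then \textsf{C1} forces the triple described in \textsf{C3}, and \textsf{C3} fails.

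The condition for $r$ is necessary for the same reason. It is sufficient because the bead bounded by $C$ either is below $r$ or has $r$ as a third free vertex on $C$.\qed
\end{proof}

\head{Costs of Chains and Beads.} Let $E$ be a chain or a bead, $h$ one of its sides, and $k\in\{0,1,2\}$. Define $\cost_k(E,h)$ as the minimum of $|N\cap E|$ such that at least $k$ vertices of $E$ are exposed to $h$ and all beads in the recursive decomposition of $E$ are sound, including $E$ if it is a bead. A single vertex has $\cost_0=0$ and $\cost_2=\infty$. It has $\cost_1=0$ if it has a cut edge in $h$, and $\cost_1=1$ otherwise.

To evaluate $\cost_k(E,h)$, we assign a \emph{demand} $j\le2$ to each element that makes up $E$, and minimize the sum of the corresponding values $\cost_j$. The demands on $h$ must total at least $k$. If $E$ is a bead, some non-pole element on one of its two sides must also have positive demand. At most three positive demands are needed. A non-pole element lies on at most one side of a bead, so no element receives demands from two faces.

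For a variable embedding, we can therefore flip each bead toward the face that makes the demand, and place each cut edge in that face. Accordingly, a bead takes the smaller of the costs of its two sides, and every vertex with a cut edge has $\cost_1=0$.

\head{Handling the Root.} The \emph{unrestricted cost} of $B$ is the minimum over all nodes $\rho$, faces of their skeletons, and triples of elements on that face. For a fixed embedding, the face must be the external one. The three elements get demand $1$ and all others get demand $0$, with two adjustments.

First, a triple as in \textsf{C3} costs $2$, plus $\cost_1$ of the chain, plus $\cost_0$ of the bead. Second, suppose that the skeleton is $K_4$, that the triple consists of three of its vertices, and that the edges at the fourth vertex $x$ represent paths whose inner vertices have degree two in $G$. Then we add $x$ to $N$, at cost $1$.

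A bad claw can occur only with a triple of the second kind, so every candidate satisfies Theorem~\ref{th:char}. Conversely, let $N$ satisfy the theorem. If $C_o(B)$ has more than three free vertices, we can apply Lemma~\ref{le:root} to a triple that is not of the second kind. If it has exactly three and they are of that kind, $(ii)$ forces a vertex of $N$ at $x$ or inside one of the three paths, which pays for the extra unit. So the unrestricted cost is the optimum for $B$.

If a cut edge at $r$ is required to lie outside $B$, no bad claw can occur. By Lemma~\ref{le:root}, the optimum for a variable embedding is then $\cost_2$ of the chain $B-r$. We call it the \emph{cost of $B$ at $r$}.

\begin{lemma}\label{le:time}
The unrestricted cost of $B$ and its costs at all cut vertices can be computed in $O(|B|)$ total time.
\end{lemma}
\begin{proof}
At each node we store the sum of $\cost_0$ over its elements. For each face and each $j\in\{1,2\}$, we also store the six elements with the smallest $\cost_j-\cost_0$. An evaluation treats at most three elements separately, namely the removed one and the poles, and has at most three positive demands. By exchange, it suffices to try the stored elements and the poles, which takes constant time. A bottom-up and a top-down traversal of $\mathcal T$ then give the costs of all chains and beads.

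The triples that need an adjustment are linear in number and are evaluated directly. For the others, the six stored elements again suffice: on a face with more than six elements, two elements belong to at most one adjusted triple.\qed
\end{proof}

\subsection{Minimizing Segments in Space}\label{sse:space}

By Lemma~\ref{le:hull}, a drawing with no leaves and at most three sharp vertices lies in a plane. So if $G$ is planar, has no leaves, and has $\sigma_2(G)\le4$, then $\sigma_3(G)=\sigma_2(G)$. We exclude this case from now on.

\head{Contracting Planar Parts.} A set $X$ is \emph{triangular} if the subgraph it induces has a planar drawing bounded by a triangle, in which each vertex other than the three corners is flat and has no neighbor outside $X$. Let $X^+$ be this subgraph with one new vertex adjacent to all leg-vertices. We repeat the first applicable rule below.

\smallskip\noindent\textsf{R1} If there is a $3$-cycle, reduce its vertex set.

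\noindent\textsf{R2} If there is a degree-two vertex, smooth it.

\noindent\textsf{R3} If a minimal deficient set $X$ has planar $X^+$, reduce $X$.

\smallskip The set in \textsf{R3} is triangular. To see this, embed it with its three leg-vertices on the external face, and let these form $N$. The vertices on or inside a cycle have at least three legs, so $(i)$ holds, and the remark after Lemma~\ref{le:frame} applies.

To \emph{reduce} a triangular set $X$ with corners $x,y,z$, we first enlarge it. If exactly two legs, say at $y$ and $z$, lead to the same vertex $r$, we prolong the side $xy$ beyond $y$ to $r$. This shows that $X\cup\{r\}$ is triangular, and we continue with that set. When the legs have distinct outer ends, we contract $X$ to a vertex $v$ and attach $3-d(X)$ \emph{dummy leaves} to $v$.

A reduction can be undone in any drawing. Choose two edges at $v$ that span an angle smaller than $\pi$ not containing the third edge. Insert a small affine copy of the drawing of $X$, with one corner at $v$ and the others on the two chosen edges, matching each leg to its corner. Then delete the dummy leaves of this reduction. The number of sharp vertices grows by at most the number of deleted leaves.

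It never happens that all three legs lead to one vertex $r$. The current graph would then be $X\cup\{r\}$, which has no leaves and has a planar drawing with four sharp vertices. Undoing the earlier steps would put $G$ in the excluded case.

Let $R$ be the final graph and let $\alpha$ be its number of dummy leaves. Then $R$ is triangle-free, has degrees $1$ and $3$, and satisfies
\begin{equation}\label{eq:reduce}
\sigma_3(G)\le\alpha+\sigma_3(R).
\end{equation}

\head{Weights.} Choose a maximal family $X_1,\dots,X_\nu$ of disjoint minimal deficient sets of $R$. Each $X_i^+$ is nonplanar. A set $Z$ is \emph{closed} if it contains every $X_i$ that it meets. Given integer weights $m_i$, put
\[g(Z)=d(Z)+\sum_{X_i\subseteq Z}m_i .\]
The weights are \emph{feasible} if $g(Z)\ge4$ for each closed $Z$ with $|Z|\ge2$. By the maximality of the family, $m_1=\dots=m_\nu=4$ is feasible. For $i=1,\dots,\nu$ in turn, we lower $m_i$ as far as feasibility allows. Since $d(X_i)=3$, we end with $1\le m_i\le4$.

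A closed set is \emph{tight} if it contains some $X_i$ and has $g(Z)=4$. When $m_i$ is fixed, $X_i$ lies in a tight set $T_i$. All later weights still equal $4$ at that time, so \emph{$T_i$ contains no $X_j$ with $j>i$}, and $T_i$ remains tight.

Tight sets can be uncrossed, as in connectivity augmentation~\cite{F}. A tight set induces minimum degree at least two, since otherwise removing a vertex outside the sets $X_i$ would lower $g$. So two intersecting tight sets share an edge. By submodularity, their union and intersection both have $g=4$. In particular, the maximal tight sets are disjoint.

\begin{lemma}\label{le:lower}
$\sigma_3(G)\ge\alpha+\sum_i m_i$.
\end{lemma}
\begin{proof}
Regard each smoothed vertex as merged into a non-leaf neighbor; the case in which $G$ is a path is trivial. Each degree-three vertex $v$ of $R$ then represents a connected set $V_v$ of $G$ with $3-\alpha_v$ legs, where $\alpha_v$ counts the dummy leaves at $v$. Fix a drawing of $G$. If $\alpha_v>0$, then $V_v$ contains a cycle, and by Lemma~\ref{le:hull} it contains at least $\alpha_v$ sharp vertices.

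Let $Z$ be a maximal tight set, let $X_i\subseteq Z$, and put $\hat Z=\bigcup_{v\in Z}V_v$. We claim that at least four vertices of $\hat Z$ are sharp or are leg-vertices. Otherwise there are exactly three, and $G[\hat Z]$ is drawn inside the triangle they span. Joining a new vertex $\infty$ to these three \emph{corners} gives a planar graph.

If $v$ is a leg-vertex of $Z$ in $R$, then $V_v$ contains a corner, whether or not the leg leads to a dummy leaf. Consider a component $K$ of $R[Z\setminus X_i]$ adjacent to $X_i$. If it receives all three legs of $X_i$, contracting it gives an $X_i^+$ minor. Otherwise $K$ contains a leg-vertex of $Z$, or else $d(K)\le2$. In the latter case the set represented by $K$ contains a cycle and hence a sharp vertex. Either way it contains a corner. Contracting all these components into $\infty$ again gives an $X_i^+$ minor. As $X_i^+$ is nonplanar, the claim follows.

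The number of sharp vertices in $\hat Z$ is therefore at least
\[4-d(\hat Z)=4-d(Z)+\sum_{v\in Z}\alpha_v=\sum_{X_i\subseteq Z}m_i+\sum_{v\in Z}\alpha_v .\]
Sum over the maximal tight sets and over the sets $V_v$ outside them.\qed
\end{proof}

\head{Attaining the Bound.} Suppose that all $m_i\le3$; weight $4$ is treated separately in Appendix~\ref{app:alg}. Let $T$ be the intersection of the tight sets containing $X_i$, and let $\ell$ legs of $X_i$ be legs of $T$. If $m_i\ge2$, then $T\ne X_i$, and
\[4=g(T)=g(X_i)+g(T\setminus X_i)-2(3-\ell)\ge m_i+2\ell .\]
So for $m_i=3$ no leg of $X_i$ is a leg of a tight set containing $X_i$, and for $m_i=2$ at most one is. If $m_i=2$ and this leg exists, let $q_i$ be its end in $X_i$. In all other cases, let $q_i$ be any leg-vertex of $X_i$.

Let $b_i,c_i$ be the neighbors of $q_i$ in $X_i$. By Lemma~\ref{le:minimal} they are not leg-vertices, so the other two neighbors $p_i,p_i'$ of $c_i$ lie in $X_i$. We obtain a simple graph $R^*$ by modifying every $X_i$ as follows.

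\smallskip\noindent$-$ If $m_i=1$, delete the edge $c_iq_i$, attach a \emph{new leaf} to $c_i$, and smooth $q_i$.

\noindent$-$ If $m_i=2$, delete $c_i$, attach new leaves to $p_i$ and $p_i'$, and smooth $q_i$.

\noindent$-$ If $m_i=3$, delete $c_i$ and attach new leaves to $p_i$, $p_i'$, and $q_i$.

\begin{lemma}\label{le:robust}
$R^*$ is robust.
\end{lemma}

Lemmas~\ref{le:sparse} and~\ref{le:generic} now give a drawing of $R^*$ without sharp vertices. Restoring $X_i$ costs $m_i$ sharp vertices, which gives the next lemma. Both lemmas are proved in Appendix~\ref{app:alg}.

\begin{lemma}\label{le:upper}
$\sigma_3(R)\le\sum_i m_i$.
\end{lemma}

\noindent\textbf{Proof of Theorem~\ref{th:main}.}
(a) For a fixed embedding, the conditions of Theorem~\ref{th:char} concern each block separately, and we add up the unrestricted costs. For a variable embedding, contract the blocks of $G$ to obtain a tree, and root it at a node on the external face. A root block contributes its unrestricted cost. Every other block has the cut edge toward the root outside it, and contributes its cost at that cut vertex. Any embeddings of the blocks that meet these requirements can be combined. Moving the root across a tree edge changes at most two terms, so by Lemma~\ref{le:time} all roots are evaluated in $O(n)$ time. Tracing back the choices gives the embedding and $N$.

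(b) The excluded case is recognized and solved by part~(a). Otherwise, (\ref{eq:reduce}) and Lemmas~\ref{le:lower} and~\ref{le:upper} give
\[\seg_3(G)=\eta/2+\alpha+\textstyle\sum_i m_i .\]
Each of \textsf{R1}--\textsf{R3} decreases the number of non-leaf vertices. By Lemma~\ref{le:minimal}, the minimal deficient sets are found among the components left by deleting three edges. Each $m_i$ is determined by one minimum cut: contract every $X_j$, identify all leaves with a sink, join each $X_j$ with $j\ne i$ to the sink with capacity $m_j$, and separate $X_i$ from the sink. All of this takes polynomial time.\qed

\begin{corollary}\label{co:bounds}
An $n$-vertex cubic graph $G$ has $\seg_3(G)\le\max\{n/2+4,\,5n/6\}$ if it is biconnected, and $\seg_3(G)\le\max\{n/2+4,\,7n/10\}$ if it is triconnected.
\end{corollary}
\begin{proof}
Assume $\sigma_3(G)>4$. The proof of Lemma~\ref{le:lower} writes $\sigma_3(G)$ as a sum over disjoint vertex sets $S$, none of which is all of $G$. Each term is $3-d(S)$ with $|S|\ge3$, or $4-d(S)$ with $|S|\ge5$. Also $|S|\equiv d(S)\pmod 2$. If $G$ is biconnected, then $d(S)\ge2$ and each term is at most $|S|/3$. If $G$ is triconnected, then $d(S)\ge3$ and each term is at most $|S|/5$.\qed
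\end{proof}

\section{Open Problems}\label{se:open}

Three questions remain. (i) Can $\seg_3$ of a $3$-graph be computed in linear time? (ii) Does every $3$-graph have optimal drawings on a grid of polynomial size? Our constructions use thin triangles and generic positions, and give no such bound. (iii) Are $\seg_2$ and $\seg_3$ fixed-parameter tractable in the number of degree-four vertices, for graphs of maximum degree four?

\begin{thebibliography}{99}
\bibitem{AF} Aerts, N., Felsner, S.: Straight line triangle representations. Discrete Comput. Geom. 57(2) (2017)
\bibitem{BG} Barnette, D.W., Gr\"unbaum, B.: On Steinitz's theorem concerning convex 3-polytopes and on some properties of planar graphs. In: The Many Facets of Graph Theory. Springer (1969)
\bibitem{CDG} Cornelsen, S., Da Lozzo, G., Grilli, L., Gupta, S., Kratochv\'il, J., Wolff, A.: The parametrized complexity of the segment number. In: GD 2023. arXiv:2308.15416
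\bibitem{DLP} Didimo, W., Liotta, G., Patrignani, M.: Bend-minimum orthogonal drawings in quadratic time. In: GD 2018. arXiv:1804.05813
\bibitem{DESW} Dujmovi\'c, V., Eppstein, D., Suderman, M., Wood, D.R.: Drawings of planar graphs with few slopes and segments. Comput. Geom. 38, 194--212 (2007)
\bibitem{DMNW} Durocher, S., Mondal, D., Nishat, R.I., Whitesides, S.: A note on minimum-segment drawings of planar graphs. J. Graph Algorithms Appl. 17(3), 301--328 (2013)
\bibitem{F} Frank, A.: Augmenting graphs to meet edge-connectivity requirements. SIAM J. Discrete Math. 5(1) (1992)
\bibitem{FO} de Fraysseix, H., Ossona de Mendez, P.: Barycentric systems and stretchability. Discrete Appl. Math. 155(9) (2007)
\bibitem{GKK} Goe{\ss}mann, I., Klawitter, J., Klemz, B., Klesen, F., Kobourov, S., Kryven, M., Wolff, A., Zink, J.: The segment number: Algorithms and universal lower bounds for some classes of planar graphs. In: WG 2022. arXiv:2202.11604
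\bibitem{GM} Gutwenger, C., Mutzel, P.: A linear time implementation of SPQR-trees. In: GD 2000
\bibitem{IMS} Igamberdiev, A., Meulemans, W., Schulz, A.: Drawing planar cubic 3-connected graphs with few segments: Algorithms \& experiments. J. Graph Algorithms Appl. 21(4), 561--588 (2017)
\bibitem{LLW} Linial, N., Lov\'asz, L., Wigderson, A.: Rubber bands, convex embeddings and graph connectivity. Combinatorica 8(1) (1988)
\bibitem{MNBR} Mondal, D., Nishat, R.I., Biswas, S., Rahman, M.S.: Minimum-segment convex drawings of 3-connected cubic plane graphs. J. Comb. Optim. 25 (2013)
\bibitem{ORW} Okamoto, Y., Ravsky, A., Wolff, A.: Variants of the segment number of a graph. In: GD 2019. arXiv:1908.08871
\bibitem{RNN} Rahman, M.S., Nishizeki, T., Naznin, M.: Orthogonal drawings of plane graphs without bends. J. Graph Algorithms Appl. 7(4) (2003)
\bibitem{SAAR} Samee, M.A.H., Alam, M.J., Adnan, M.A., Rahman, M.S.: Minimum segment drawings of series-parallel graphs with the maximum degree three. In: GD 2008
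\bibitem{W} Wormald, N.C.: Classifying $k$-connected cubic graphs. In: Combinatorial Mathematics VI. Springer (1979)
\end{thebibliography}

\appendix
\section{Additional Material for Section~\ref{se:prop}}\label{app:char}

\noindent\textbf{Proof of Theorem~\ref{th:char}.}
A cycle is drawn as a polygon with at least three extreme points. Their internal angles are smaller than $\pi$, so each is sharp or has an edge outside the polygon. This gives $(i)$. In a bad claw, the convex hull of $C_o(B)$ is the triangle $abc$, the vertex $x$ is in its interior, and the three paths are straight. Then $x$ is sharp, although $x\notin N$. This gives $(ii)$. We prove sufficiency in two steps.

\head{Step 1: Every block $B$ has a valid drawing.} By Lemma~\ref{le:frame}, we may assume that every choice of corners has a central fragment. A vertex is an attachment of at most one fragment, so $C_o(B)$ has exactly three free vertices $a,b,c$. Contracting the blocks of the central fragment gives a tree whose only leaves are $a,b,c$. This tree has one node of degree three.

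Suppose that this node is a block. Its external cycle is joined to $a,b,c$ by disjoint paths that start at vertices $a',b',c'$. Place $a'$, $b'$, and $c'$ at $(4a+2b+c)/7$, $(a+4b+2c)/7$, and $(2a+b+4c)/7$, and draw the connecting paths straight. Then $a'$ is the midpoint of $ab'$, and cyclically. All four internal faces are triangles, so this is a frame and Lemma~\ref{le:frame} applies. If the node is a vertex $x\in N$, we get a frame by placing $x$ inside $\Delta$ with straight paths to the corners.

It remains to treat a vertex $x\notin N$. By planarity, every other fragment is attached within one side of $\Delta$. So $B$ arises from the complete graph on $a,b,c,x$ by replacing each edge with a sequence of edges and biconnected subgraphs. By $(ii)$, one of the sequences at $x$, say the sequence $A$ from $x$ to $a$, contains a biconnected subgraph, an inner vertex in $N$, or an end of a cut edge of $G$. Hence an inner vertex $w$ of $A$ is exposed to one of the two faces along $A$; for a biconnected subgraph, take a third free vertex of its external cycle. Say this is the face on the side of $b$.

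Let $K$ consist of $A$ and a path that follows the sequences from $x$ to $c$ and from $c$ to $a$. Then $x,w,a$ are free for $C_o(K)$, and $x,a$ have degree two in $K$. Place $x$ inside $\Delta$, and place $w$ inside the triangle $axb$, on the prolongation of $cx$. Apply Lemma~\ref{le:frame} to $K$ and the triangle $xwa$, taking as $U$ the interior of the quadrilateral $abxc$. Keep only the drawing of $A$. Draw the other five sequences along their straight segments, with the biconnected subgraphs in thin rhombi as in the proof of Lemma~\ref{le:frame}. The edges from $x$ toward $w$ and toward $c$ are aligned, so the drawing is valid.

\head{Step 2: Joining the blocks.} Root $G$ at a vertex of the external face. Draw the blocks, cut edges, and remaining vertices from the root outward, each in a small neighborhood of the point where it is attached.

A cut edge leaving a block at $v$ is drawn into its prescribed face. If $v\notin N$ is not yet flat, its angle in that face exceeds $\pi$, and we align the cut edge with an edge at $v$. A block entered at $v$ has $v$ as a free degree-two vertex of its external cycle. We draw it by Lemma~\ref{le:frame}, with $v$ as a corner, a side of $\Delta$ prolonging the cut edge, and $U$ avoiding what is already drawn. At a non-leaf vertex in no block, we align two edges and put the third, if any, on the required side.\qed

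\section{Additional Material for Section~\ref{se:alg}}\label{app:alg}

\noindent\textbf{Proof of Lemma~\ref{le:robust}.}
Let $d^*$ count legs in $R^*$, and suppose that $W^*$ is a minimal deficient set of $R^*$. As in Lemma~\ref{le:minimal}, it induces a $2$-edge-connected graph. Let $W$ be $W^*$ together with the smoothed vertices whose edges lie inside $W^*$. Then $R[W]$ is $2$-edge-connected, and $d^*(W^*)=d(W)+\sum_i\delta_i$, where
\[\delta_i=\begin{cases}+1&\text{if $m_i=1$ and $q_i,c_i\in W$,}\\-1&\text{if $m_i\le2$, $q_i\in W$, and $c_i\notin W$,}\\0&\text{otherwise.}\end{cases}\]
If $W\subseteq X_i$, then $W\ne X_i$ and $\delta_i=0$, contradicting the minimality of $X_i$. So $R[W]$ contains at least two legs of each $X_i$ that meets $W$. Let $Z$ be the union of $W$ and these sets $X_i$.

For each of them put $D_i=X_i\setminus W$. Let $a_i$ count the edges between $D_i$ and $X_i\cap W$, and let $j_i$ count the legs of $Z$ at $D_i$. At most one leg of $X_i$ has its end in $D_i$, so $j_i\le1$. If $D_i\ne\emptyset$, then $d(D_i)\ge3$, and thus $a_i\ge2$. If $c_i\in D_i$, then $a_i\ge3$: either $D_i$ contains no leg-vertex of $X_i$, or $|D_i|\ge2$ and $d(D_i)\ge4$.

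We have $d(Z)\le d(W)-\sum a_i+\sum j_i$, and therefore
\[g(Z)\le d^*(W^*)+\sum_{X_i\subseteq Z}e_i,\qquad e_i=m_i-\delta_i-a_i+j_i .\]

Let $m_i=1$. If $c_i\in D_i$, then $a_i\ge3$. If $c_i\in W$ and $q_i\in D_i$, then $\delta_i=0$ and $a_i\ge2$. If both are in $W$, then $\delta_i=1$ and $a_i\ge j_i$. In each case $e_i\le0$.

Let $m_i\ge2$. Then $c_i\in D_i$, so $e_i\le1$. Equality requires $j_i=1$, and for $m_i=2$ it also requires $q_i\in W$. Thus some leg of $X_i$ is a leg of $Z$, and for $m_i=2$ it is not the leg at $q_i$. By the choice of $q_i$, the set $Z$ is then not tight.

Let $k$ be the number of indices with $e_i=1$. We have $g(Z)\ge4$ if $k=0$, and $g(Z)\ge5$ if $k=1$. If $k\ge2$, each such index contributes a leg and a weight of at least two, so $g(Z)\ge3k\ge4+k$. In all cases $d^*(W^*)\ge g(Z)-k\ge4$, a contradiction.\qed

\medskip\noindent\textbf{Proof of Lemma~\ref{le:upper}.}
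Suppose first that all $m_i\le3$, and take a sparse strand partition of $R^*$. For $m_i\le2$, let $t_i$ be the strand whose edge carries the smoothed vertex $q_i$.

A $4$-set of $R^*$ contains a cycle, so it is not coplanar in a drawing given by Lemma~\ref{le:generic}. Lemma~\ref{le:hull} then yields:

\smallskip\noindent$(*)$ The convex hull of a $4$-set is a tetrahedron on its four leg-vertices, and each leg is aligned with an edge inside the set.

\smallskip\noindent This applies to the set $T_i^*$ of vertices of $T_i$ that remain in $R^*$, since it has $g(T_i)=4$ legs. For $m_i=1$ it also applies to $X_i\setminus\{q_i\}$. In particular, the edge to a new leaf prolongs one of the two strands that meet at its neighbor. Transferring the edge to the other strand preserves all contacts, and hence sparsity.

\head{Step 1: Choosing the positions of the deleted vertices.} Let $m_i=2$. Two strands share at most one vertex, so some strand at $p_i$ avoids $p_i'$, and some strand at $p_i'$ avoids $p_i$. One of these two differs from $t_i$.

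Let $m_i=3$. Some strand at one of $p_i,p_i',q_i$ avoids the other two vertices, since otherwise three strands would touch pairwise.

In both cases we give the edge of the corresponding new leaf to this strand, and rename the leaf $c_i$. Now fix a drawing by Lemma~\ref{le:generic}, and erase all other new leaves. Their neighbors become sharp, and the affine hull of the drawing is unchanged. These neighbors and the remaining leaves span the convex hull, and they are as many as the leaves of $R^*$. So they are the vertices of a simplex that contains the drawing. Every $c_i$, also for $m_i=1$, is one of them.

\head{Step 2: Edges between simplex vertices.} For $m_i\ge2$, join $c_i$ to the $m_i-1$ vertices of $X_i$ whose new leaves were erased. These are edges of the simplex, so they do not cross each other. If the drawing met the interior of such an edge, a strand would lie within that edge. By \textsf{G1} it could not end there at an inner vertex of another strand, so it would contain both ends of the edge. Step~1 excludes this.

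\head{Step 3: Edges $c_iq_i$ with $m_i\le2$ and $c_i\notin t_i$.} By Step~1 this covers every $i$ with $m_i=2$. Place the vertices $q_i$ at generic points of their edges, in the order given by $R$, and draw $c_iq_i$. This edge crosses no edge of Step~2, as $q_i$ would then lie on that edge of the simplex.

Let $\Pi_i$ be the plane of $c_i$ and $t_i$. Every strand $s\ne t_i$ in $\Pi_i$ contains $c_i$. Otherwise, \textsf{G2} applied to $c_i$ and a vertex of $s$ outside $t_i$ would give a third strand in $\Pi_i$. Every other strand meets $\Pi_i$ in at most one point. So for generic $q_i$ the edge $c_iq_i$ crosses no strand.

Consider two such edges, with indices $i<j$. For generic $q_i,q_j$, they can cross only if $\Pi_i=\Pi_j$. If $t_i=t_j$, then by \textsf{G2} the simplex vertices $c_i,c_j$ are the ends of a strand that touches $t_i$. They lie on opposite sides of $t_i$, and there is no crossing.

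If $t_i\ne t_j$, then $c_i\in t_j$, $c_j\in t_i$, and the two strands touch at a vertex $z$. A crossing requires $q_j$ to lie between $c_i$ and $z$, and $q_i$ to lie between $z$ and $c_j$. The path along these strands then visits $c_i,q_j,q_i,c_j$ in this order. Since $T_i$ contains $X_i$ and avoids $X_j$, the path uses at least three legs of $T_i$. As $g(T_i)=4$, these are all its legs, and $m_i=1$. The leg-vertices of $T_i^*$ are then $c_i$ and three vertices on $t_i\cup t_j$. All four lie in $\Pi_i$, contradicting $(*)$.

\head{Step 4: Edges $c_iq_i$ with $m_i=1$ and $c_i\in t_i$.} By $(*)$, $b_i$ and $c_i$ are vertices of the tetrahedron spanned by $X_i\setminus\{q_i\}$. The part $P_i$ of $t_i$ between them is an edge of this tetrahedron and avoids the other two leg-vertices. So $P_i$ stays in $X_i\setminus\{q_i\}$ and carries no $q_j$. The vertex $q_i$ lies on $t_i$ beyond $b_i$. Let $b_i'$ be the neighbor of $b_i$ outside $t_i$.

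We perform the move of Lemma~\ref{le:ear} for all these indices at once. Put $q_i$ at the position of $b_i$ and add $c_iq_i$, aligned with the leg of $X_i$ at $q_i$. Require $b_i=(1-\varepsilon)q_i+\varepsilon b_i'$. Require every other flat vertex to divide the segment between its two aligned neighbors in its present ratio, and keep the simplex vertices fixed.

For $\varepsilon=0$ this linear system is nonsingular. Indeed, the dependencies lead from each vertex to a fixed one, as can be seen at an extreme point of the set of vertices reached. So the solution is continuous at $\varepsilon=0$, and for small $\varepsilon>0$ only edges that touch along some $P_i$ at $\varepsilon=0$ need to be checked.

The path $P_i$ and the edges $b_iq_i$ and $q_ic_i$ form a triangle. The edge $b_ib_i'$ and the leg at $q_i$ prolong two of its sides. The third edge at an inner vertex of $P_i$ is transversal to the plane of the triangle, because no three strands were coplanar. It meets that plane only at its end, which is not on $c_iq_i$. So there is no crossing.

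We have drawn $R$. Its only sharp vertices are, for each $i$, the vertex $c_i$ and the $m_i-1$ vertices joined to it in Step~2.

\head{Step 5: Weight four.} If $m_i=4$, then $d(T_i)=0$ and $T_i$ contains no other $X_j$. The set $T_i\setminus X_i$ has three legs and is not deficient, so it is a single vertex $r$. Since $R$ is connected, it consists of $X_i$ and $r$.

Replace $r$ by three leaves. In the new graph $X_i$ has weight one, so the previous steps draw it with $c_i$ as its only sharp vertex. By $(*)$ and Lemma~\ref{le:hull}, the hull of $X_i$ is a tetrahedron on $c_i$ and the three leg-vertices $q_i,y,z$. Erase the leaves, place $r$ on the prolongation of $c_iq_i$ beyond $q_i$, and join it to $q_i,y,z$. The plane $q_iyz$ separates the new edges from the tetrahedron. Only $c_i,r,y,z$ can be sharp.\qed

\end{document}
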